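\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Polynomials represented by norm forms via an elementary sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

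\begin{abstract}
Let $f\in\Z[t]$ be a product of linear and quadratic factors, and let $K$ be a number field satisfying the Hasse norm principle. Shute proved the Hasse principle for $f(t)=\mathbf{N}_{K/\Q}(\mathbf{x})\neq 0$ when an associated sieve dimension is at most $0.39$. We give a short proof which works in every dimension below $1/2$. It uses one lower bound sieve, whose main term is positive because of a combinatorial identity. The main theorem of the beta sieve, the switching principle and numerical computation are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$ of degree $n$ and a nonzero polynomial $f\in\Z[t]$. A choice of basis for $K$ over $\Q$ turns the field norm into a form $\mathbf{N}$ in $n$ variables. Some nonzero value of $f$ is a norm from $K$ precisely when
\begin{equation}\label{eq:main}
f(t)=\mathbf{N}(\mathbf{x})\neq 0
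\end{equation}
has a rational solution. The \emph{Hasse principle} for \eqref{eq:main} asserts that such a solution exists as soon as there are solutions over $\R$ and over every $\Q_p$.

For constant $f$ this leads to the \emph{Hasse norm principle}, the assertion that a rational number which is the norm of an id\`ele of $K$ is the norm of an element of $K^\times$. It is true for cyclic fields, by Hasse, and for fields of prime degree \cite{Bartels}. For nonconstant $f$ the Hasse principle can fail even when $K$ is quadratic \cite{Isk}. The Brauer--Manin obstruction is known to explain all failures for Ch\^atelet surfaces \cite{CTSSD}, for irreducible quadratic $f$ \cite{BHB,DSW}, and for $f$ a product of linear factors over $\Q$ \cite{BM}. For quadratic $K$, Achenjang and Woo \cite{AW} have recently treated products of linear factors and one imaginary quadratic factor.

Irving \cite{Irving} approached \eqref{eq:main}, with $f$ an irreducible cubic, by sieving out the primes which could prevent a value of $f$ from being a local norm. Shute \cite{Shute} extended this method to polynomials with any number of factors. To describe his result, write $\widehat K$ for the Galois closure of $K$, and let $G=\Gal(\widehat K/\Q)$ act on the $n$ embeddings of $K$. Let $T(G)$ be the proportion of elements of $G$ whose cycle lengths have a common divisor greater than $1$. We prove the following.

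\begin{theorem}\label{thm:HP}
Assume the Hasse norm principle for $K$, and assume that no irreducible factor of $f$ has degree greater than $2$. Suppose that $f$ has $k$ distinct irreducible factors, and that exactly $j$ of these are quadratics whose splitting field lies in $\widehat K$. If
\[
T(G)<\frac{1}{2(k+j+1)},
\]
then \eqref{eq:main} satisfies the Hasse principle.
\end{theorem}

This contains the main theorem of \cite{Shute}, namely Theorem 1.1 there, which assumes $T(G)\leq 0.39/(k+j+1)$. As an example of a further case, take $n=7$ and $G=S_7$, so that $T(G)=1/7$. Theorem \ref{thm:HP} then applies to a product of two irreducible quadratics which stay irreducible over $\widehat K$, whereas $n=7$ is excluded from \cite[Corollary 1.2]{Shute}. Shute also has a separate theorem allowing cubic factors, under a different hypothesis on $K$. We do not treat that result.

As in \cite{Irving,Shute}, we look for $t=a/b$ with $a,b\ll N$ such that a binary form $F(a,b)$ has no prime factor in a given set. In \cite{Shute}, the primes up to about $N$ are removed by the beta sieve. The larger primes give three families of sums, which are bounded by further beta sieves and the switching principle, and the resulting constants are compared by computer. Three observations shorten this argument.

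\begin{enumerate}
\item We sieve by the zeros of $F$ modulo $p$, and give a zero the size $\log p$ or $\frac12\log p$ according as it comes from a linear or a quadratic factor. On this scale the level of distribution falls short of the full sifting range by only $O(\log\log N)$.
\item The zeros beyond the level of distribution can then be discarded by a trivial bound. They affect $O(N^2\log\log N/\log N)$ pairs $(a,b)$, so any lower bound of order $N^2(\log N)^{-\sigma}$ with $\sigma<1$ is enough for the main term.
\item Such a lower bound follows from an exact identity for Rosser's weights, Lemma \ref{lem:weights}(3), which rewrites the main term as a sum of nonnegative quantities.
\end{enumerate}

Beyond basic facts about lattices and local fields, we use only Mertens' estimate and the Chebotarev density theorem, the latter with no error term.

Several ingredients are borrowed. The reduction to a sieve problem is Irving's, and the use of shortest lattice vectors in Section \ref{sec:lod} follows Daniel \cite{Daniel}, as in \cite{Irving,Shute}. Lemma \ref{lem:divisor} is a standard argument of van der Corput--Landreau type \cite{Landreau}. The weights are Rosser's with $\beta=1$, and the positivity of their main term in dimension below $1/2$ is known, in the classical setting, from the theory of the beta sieve \cite{IwRosser}, \cite[Chapter 11]{FI}. Our identity was suggested by the role of parity in the extremal examples of Selberg \cite{Selberg} and Iwaniec \cite{IwHalf}. We have not seen it used to prove positivity in this way.

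\section{Main sieve result for binary forms}\label{sec:statement}

Let $f_0(x,y)=y$, and let $f_1,\ldots,f_k\in\Z[x,y]$ be primitive irreducible forms, with no two of $f_0,\ldots,f_k$ proportional. Assume that each degree $\delta_i=\deg f_i$ is $1$ or $2$. Put
\[
F=f_0f_1\cdots f_k,\qquad m=\deg F,
\]
and let $\nu_i(p)$ be the number of zeros of $f_i$ in $\PP^1(\F_p)$. We consider a set of primes $\mc P$ for which there are constants $\kappa_i\geq0$ with
\begin{equation}\label{eq:density}
\sum_{p\in\mc P,\ p\leq x}\nu_i(p)=(\kappa_i+o(1))\frac{x}{\log x}\qquad(0\leq i\leq k).
\end{equation}
The \emph{dimension} is $\kappa=\kappa_0+\cdots+\kappa_k$. We write $\mc P_w=\{p\in\mc P:p>w\}$.

Let $I$ be a compact interval of positive length on which $F(t,1)$ does not vanish, and let $\Delta\geq 1$ and $a_0,b_0$ be integers. The set to be sifted is
\[
\mc A=\{(a,b)\in\mc R\cap\Z^2:(a,b)\equiv(a_0,b_0)\bmod\Delta\},
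\]
where $\mc R=\{(a,b)\in\R^2:N\leq b\leq 2N,\ a/b\in I\}$.

\begin{theorem}\label{thm:sieve}
Suppose that $2\kappa<\sigma<1$. There is a number $w_0=w_0(F,\mc P,\sigma)$ with the following property. If $w\geq w_0$ and $\Delta$ has no prime factor greater than $w$, then for all sufficiently large $N$,
\[
\#\{\bv\in\mc A:F(\bv)\text{ has no prime factor in }\mc P_w\}\gg\frac{N^2}{(\log N)^{\sigma}}.
\]
\end{theorem}

Here and below, implied constants may depend on all the data except $N$ and the parameter $U$ of Section \ref{sec:lod}. We write $|\bv|$ for the supremum norm, and $\omega(q)$ for the number of distinct prime factors of $q$.

\begin{remark}
When $\kappa=1/2$ the set in Theorem \ref{thm:sieve} can be empty. Take $F=y$, let $\mc P$ be the primes congruent to $3$ modulo $4$, let $\Delta=4\prod_{p\leq w}p$, and choose $b_0\equiv3\bmod 4$ coprime to $\Delta$.
\end{remark}

We now fix the notation used in the proof. Take $w_0$ so large that no two of the $f_i$ have a common zero in $\PP^1(\F_p)$ when $p>w_0$. For $p\in\mc P_w$, regard each zero of $F$ in $\PP^1(\F_p)$ as a line $\ell$ through the origin of $\F_p^2$, and call it a \emph{line above $p$}. There are at most $m$ of these, and each belongs to exactly one $f_i$.

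Put $\ell^\circ=\ell$ if $\ell$ is the line $y=0$, and $\ell^\circ=\ell\setminus\{0\}$ otherwise. We say that $\bv\in\Z^2$ \emph{hits} $\ell$ if its reduction modulo $p$ lies in $\ell^\circ$. The sets $\ell^\circ$ partition the zero set of $F$ in $\F_p^2$. So $\bv$ hits exactly one line above $p$ if $p\mid F(\bv)$, and none otherwise. For a line $\ell$ above $p$ belonging to $f_i$, define its \emph{density} and its \emph{size} by
\[
g(\ell)=\frac{\#\ell^\circ}{p^2}\leq\frac1p,\qquad u(\ell)=\left\lceil\frac{\log p}{\delta_i}\right\rceil.
\]

For a finite set $\fd$ of lines, let $u(\fd)=\sum_{\ell\in\fd}u(\ell)$. We call $\fd$ \emph{separated} if its members lie above distinct primes. In that case let $q(\fd)$ be the product of these primes, let $g(\fd)=\prod_{\ell\in\fd}g(\ell)$, and define $r(\fd)$ by
\[
\#\{\bv\in\mc A:\bv\text{ hits every line of }\fd\}=Xg(\fd)+r(\fd),\qquad X=\frac{\Vol(\mc R)}{\Delta^2}\asymp N^2.
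\]

\section{Level of distribution}\label{sec:lod}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:lod}
There is a constant $C=C(m)>0$ such that, if $U$ is a positive integer and $H=e^U\leq N$, then
\[
\sum_{\substack{\fd\text{ separated}\\ u(\fd)\leq U}}|r(\fd)|\ll NHU^C.
\]
\end{proposition}

We first bound a divisor function on average.

\begin{lemma}\label{lem:divisor}
For fixed $B\geq1$ and all $Y\geq1$,
\[
\sum_{|\bv|\leq Y,\ F(\bv)\neq0}B^{\omega(F(\bv))}\ll Y^2(\log 2Y)^{mB^m}.
\]
\end{lemma}

\begin{proof}
Given $\bv$, let $q$ be the product of the $\lfloor\omega(F(\bv))/m\rfloor$ smallest primes dividing $F(\bv)$. Then $q^m\leq|F(\bv)|$, so $q\ll Y$, and $B^{\omega(F(\bv))}\leq B^m B^{m\omega(q)}$. Since $F$ is primitive, it has at most $mp$ zeros in $\F_p^2$ for every prime $p$. Hence a given squarefree $q\ll Y$ divides $F(\bv)$ for $O(m^{\omega(q)}Y^2/q)$ vectors with $|\bv|\leq Y$. Summing over $q$ gives the bound $O\bigl(Y^2\prod_{p\ll Y}(1+mB^m/p)\bigr)$, and Mertens' estimate completes the proof.
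\end{proof}

We also use the standard lattice point count. If $\Lambda\subset\R^2$ is a lattice with shortest nonzero vector $\bv$, then any translate of $\Lambda$ has
\begin{equation}\label{eq:lattice}
\frac{\Vol(\mc R)}{\det\Lambda}+O\left(1+\frac{N}{|\bv|}\right)
\end{equation}
points in $\mc R$. Indeed, the linear map sending a reduced basis of $\Lambda$ to the standard basis sends $\mc R$ to a convex region of perimeter $O(N/|\bv|)$.

\begin{proof}[Proof of Proposition \ref{prop:lod}]
Let $\Lambda_\fd$ be the lattice of vectors in $\Z^2$ whose reductions lie on every line of $\fd$, and choose a shortest nonzero vector $\bv_\fd\in\Lambda_\fd$. Since $\det\Lambda_\fd=q(\fd)\leq e^{2u(\fd)}\leq H^2$, Minkowski's theorem gives $|\bv_\fd|\leq H\leq N$.

The indicator function of $\ell^\circ$ is that of $\ell$, possibly minus that of the origin. Multiplying out, we write the indicator function of hitting every line of $\fd$ as a signed sum of at most $2^{\#\fd}$ indicator functions of lattices $\Lambda\subseteq\Lambda_\fd$. The corresponding signed sum of the numbers $1/\det\Lambda$ is $g(\fd)$. Each $\det\Lambda$ is coprime to $\Delta$, so the vectors of $\Lambda$ congruent to $(a_0,b_0)$ form a translate of $\Delta\Lambda$. Thus \eqref{eq:lattice} gives $r(\fd)\ll 2^{\#\fd}N/|\bv_\fd|$, and it remains to prove that
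\begin{equation}\label{eq:short}
\sum_{\fd}\frac{2^{\#\fd}}{|\bv_\fd|}\ll HU^C.
\end{equation}

Consider first the sets $\fd$ with $F(\bv_\fd)\neq0$. We have $q(\fd)\mid F(\bv_\fd)$, so the sum of $2^{\#\fd}$ over those $\fd$ with a given value $\bv_\fd=\bv$ is at most $(2m+1)^{\omega(F(\bv))}$. By Lemma \ref{lem:divisor} and a dyadic subdivision of $1\leq|\bv|\leq H$, these sets contribute $O(HU^C)$ to \eqref{eq:short}, for a suitable $C$.

Now suppose that $F(\bv_\fd)=0$. Then $f_i(\bv_\fd)=0$ for some \emph{linear} factor $f_i$. Write $q(\fd)=q_1q_2$, where $q_2$ is the product of the primes of $q(\fd)$ which divide both coordinates of $\bv_\fd$. Then $q_2\leq|\bv_\fd|\leq H$. If $p\mid q_1$, then $\bv_\fd$ is nonzero modulo $p$, so the line of $\fd$ above $p$ is the line $f_i=0$, and its size is at least $\log p$. Hence $q_1\leq e^{u(\fd)}\leq H$. Each pair $q_1,q_2$ arises from at most $m^{\omega(q_1q_2)}$ sets $\fd$. These sets therefore contribute at most
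\[
\sum_{\substack{q_1,q_2\leq H\\ \text{squarefree}}}\frac{(2m)^{\omega(q_1)+\omega(q_2)}}{q_2}\leq H\prod_{p\leq H}\left(1+\frac{2m}{p}\right)^2\ll HU^{4m},
\]
where we used $1\leq H/q_1$. This proves \eqref{eq:short}.
\end{proof}

\section{Application of Rosser's weights}\label{sec:sieve}

In this section we prove Theorem \ref{thm:sieve}. With $C$ as in Proposition \ref{prop:lod}, we take
\begin{equation}\label{eq:U}
U=\lfloor\log N-(C+1)\log\log N\rfloor,\qquad H=e^U\asymp\frac{N}{(\log N)^{C+1}}.
\end{equation}
The lines of size at most $U$ are removed by a sieve, and the others by a trivial estimate.

\subsection{The weights}
Let $\mc L$ be the finite set of lines of size at most $U$. Order it totally, in such a way that $u$ is nondecreasing. Let $\mc D$ be the family of subsets $\{\ell_1>\cdots>\ell_h\}$ of $\mc L$, the empty set included, which satisfy
\begin{equation}\label{eq:rosser}
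u(\ell_1)+\cdots+u(\ell_{s-1})+2u(\ell_s)\leq U\qquad\text{for every even }s\leq h.
\end{equation}
For subsets of $\mc L$, separated or not, define
\[
\mu(\fd)=(-1)^{\#\fd},\qquad\lambda(\fd)=\mu(\fd)\mathbf 1_{\fd\in\mc D},\qquad\theta(\fn)=\sum_{\fd\subseteq\fn}\lambda(\fd).
\]

\begin{lemma}\label{lem:weights}
The following hold.
\begin{enumerate}
\item Every $\fd\in\mc D$ has $u(\fd)\leq U$.
\item We have $\theta(\emptyset)=1$, and $\theta(\fn)\leq0$ for $\fn\neq\emptyset$.
\item If $u(\fn)\leq U$, then
\[
\lambda(\fn)=\sum_{\fd\subseteq\fn,\ \fd\in\mc D}(-2)^{\#(\fn\setminus\fd)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear if $\#\fd\leq1$. Otherwise it follows from \eqref{eq:rosser} with the largest even $s$, because the sizes are nonincreasing.

Clearly $\theta(\emptyset)=1$. If $\fn\neq\emptyset$, let $\ell$ be its least element, and pair each $\fd\subseteq\fn\setminus\{\ell\}$ with $\fd\cup\{\ell\}$. If $\fd\notin\mc D$, then $\fd\cup\{\ell\}\notin\mc D$. If $\fd\in\mc D$, then $\fd\cup\{\ell\}\in\mc D$ unless $\#\fd$ is odd and $u(\fd)+2u(\ell)>U$. Hence
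\begin{equation}\label{eq:theta}
\theta(\fn)=-\#\{\fd\subseteq\fn\setminus\{\ell\}:\fd\in\mc D,\ \#\fd\text{ odd},\ u(\fd)+2u(\ell)>U\},
\end{equation}
which proves (2).

Suppose now that $u(\fn)\leq U$ and that $\#\fn$ is odd. If $\fd\subseteq\fn\setminus\{\ell\}$ has odd cardinality, then by parity $\fn$ has an element outside $\fd\cup\{\ell\}$. That element has size at least $u(\ell)$, so $u(\fd)+2u(\ell)\leq u(\fn)\leq U$. By \eqref{eq:theta}, $\theta(\fn)=0$.

It follows that $\theta(\fm)=\mu(\fm)\theta(\fm)$ for every $\fm$ with $u(\fm)\leq U$. So for any $\fn$ with $u(\fn)\leq U$, M\"obius inversion gives
\[
\lambda(\fn)=\sum_{\fm\subseteq\fn}\mu(\fn\setminus\fm)\theta(\fm)=\mu(\fn)\sum_{\fm\subseteq\fn}\theta(\fm)=\mu(\fn)\sum_{\fd\subseteq\fn}\lambda(\fd)\,2^{\#(\fn\setminus\fd)}.
\]
Since $\mu(\fn)\mu(\fd)=\mu(\fn\setminus\fd)$, this is (3).
\end{proof}

\subsection{The main term}
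For $p\in\mc P_w$, define the polynomial
\[
h_p(z)=2\sum_{\ell\text{ above }p}g(\ell)z^{u(\ell)}.
\]
The factor $2$ comes from Lemma \ref{lem:weights}(3), and it is the source of the condition $\kappa<1/2$.

\begin{lemma}\label{lem:series}
If $w_0$ is large enough, then for every finite set $\mc Q\subseteq\mc P_w$ and every $s\geq0$, the coefficient of $z^s$ in
\[
\frac1{1-z}\prod_{p\in\mc Q}(1-h_p(z))
\]
is at least $\prod_{i=1}^s(1-\sigma/i)$.
\end{lemma}

\begin{proof}
Write $\sigma=2\kappa+2\epsilon$, and expand
\[
-\sum_{p\in\mc Q}\log(1-h_p(z))=\sum_{p\in\mc Q}h_p(z)+\sum_{p\in\mc Q}\sum_{i\geq2}\frac{h_p(z)^i}{i}=\sum_{s\geq1}c_sz^s.
\]
We claim that $c_s\leq\sigma/s$ for all $s\geq1$.

By \eqref{eq:density} and partial summation, the coefficient of $z^s$ in $\sum_p h_p(z)$ is at most
\[
2\sum_{i=0}^k\ \sum_{\substack{p\in\mc P\\ \delta_i(s-1)<\log p\leq\delta_is}}\frac{\nu_i(p)}{p}=\frac{2\kappa+o(1)}{s}\qquad(s\to\infty).
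\]
The same coefficient vanishes for $s\leq\frac12\log w_0$. So if $w_0$ is large, it is at most $(2\kappa+\epsilon)/s$ for every $s$.

The double sum has nonnegative coefficients, and we bound them by evaluating at $z=e^{1/3}$. Since $u(\ell)\leq1+\log p$, we have $h_p(e^{1/3})\leq3mp^{-2/3}$. For large $w_0$ this is at most $1/2$, and the value of the double sum is at most $9m^2\sum_{p>w_0}p^{-4/3}\leq\epsilon/3$. Its coefficient of $z^s$ is therefore at most $(\epsilon/3)e^{-s/3}\leq\epsilon/s$. This proves the claim.

The series in the lemma equals $\exp\bigl(\sum_{s\geq 1}(1/s-c_s)z^s\bigr)$. By the claim, its coefficients are at least those of
\[
\exp\Bigl((1-\sigma)\sum_{s\geq1}\frac{z^s}{s}\Bigr)=(1-z)^{\sigma-1}=\sum_{s\geq0}z^s\prod_{i=1}^s\Bigl(1-\frac\sigma i\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mainterm}
We have
\[
M:=\sum_{\substack{\fn\text{ separated}\\ u(\fn)\leq U}}\lambda(\fn)g(\fn)\gg U^{-\sigma}.
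\]
\end{lemma}

\begin{proof}
Insert Lemma \ref{lem:weights}(3) and put $\fm=\fn\setminus\fd$. This gives
\[
M=\sum_{\substack{\fd\in\mc D\\ \fd\text{ separated}}}g(\fd)\sum_{\substack{\fm\text{ separated},\ u(\fm)\leq U-u(\fd)\\ \gcd(q(\fm),q(\fd))=1}}(-2)^{\#\fm}g(\fm).
\]
The inner sum is the coefficient of $z^{U-u(\fd)}$ in the series of Lemma \ref{lem:series}, with $\mc Q=\{p\in\mc P_w:p\leq H^2,\ p\nmid q(\fd)\}$. Every inner sum is therefore positive. Keeping only $\fd=\emptyset$, we find that $M\geq\prod_{i=1}^U(1-\sigma/i)\gg U^{-\sigma}$.
\end{proof}

\subsection{The lines of large size}

\begin{lemma}\label{lem:tail}
The number of $\bv\in\mc A$ which hit a line of size greater than $U$ is $O(N^2\log\log N/\log N)$.
\end{lemma}

\begin{proof}
Let $\ell$ be such a line, lying above $p$ and belonging to $f_i$. If some $\bv\in\mc A$ hits $\ell$, then $p$ divides $f_i(\bv)$, which is nonzero by the choice of $I$. Hence $H^{\delta_i}<p\ll N^{\delta_i}$.

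In this range, $\ell$ is hit by $O(N^2/p)$ elements of $\mc A$. If $\delta_i=1$, this follows from the trivial bound $O(N(N/p+1))$. If $\delta_i=2$, the difference $\bv'$ of two distinct vectors hitting $\ell$ satisfies $p\mid f_i(\bv')\neq0$, so $|\bv'|\gg\sqrt p$. The number of such vectors in $\mc A$ is then $O((N/\sqrt p+1)^2)=O(N^2/p)$.

Finally, Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+\mathrm{const}+O(1/\log x)$ and \eqref{eq:U} give
\[
\sum_{H^{\delta_i}<p\ll N^{\delta_i}}\frac1p\ll\frac{\log\log N}{\log N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sieve}}
For $\bv\in\mc A$, let $\fn(\bv)$ be the set of lines in $\mc L$ which $\bv$ hits. It is separated, and so are all its subsets. By parts (1) and (2) of Lemma \ref{lem:weights}, followed by Proposition \ref{prop:lod},
\[
\#\{\bv\in\mc A:\fn(\bv)=\emptyset\}\geq\sum_{\bv\in\mc A}\theta(\fn(\bv))=XM+O(NHU^C).
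\]
The error term is $O(N^2/\log N)$ by \eqref{eq:U}, and $XM\gg N^2(\log N)^{-\sigma}$ by Lemma \ref{lem:mainterm}. Since $\sigma<1$, we may also remove the vectors counted in Lemma \ref{lem:tail} and still have $\gg N^2(\log N)^{-\sigma}$ left. The remaining vectors hit no line at all, so $F(\bv)$ has no prime factor in $\mc P_w$. \qed

\section{Application to the Hasse principle}

We return to the setting of Theorem \ref{thm:HP}. Write
\[
f(t)=c\prod_{i=1}^kf_i(t,1)^{e_i},
\]
where $c$ is a nonzero integer and $f_1,\ldots,f_k$ are the homogenisations of the primitive irreducible factors of $f$. Put $F=yf_1\cdots f_k$. Let $\mc P$ be the set of primes, unramified in $K$, whose inertia degrees in $K$ have a common divisor greater than $1$.

\subsection{Algebraic reduction}

\begin{proposition}\label{prop:reduction}
Assume that $K$ satisfies the Hasse norm principle and that \eqref{eq:main} is everywhere locally soluble. Let $w$ exceed every prime which divides $c$ or ramifies in $K$. Then $I,\Delta,a_0,b_0$ can be chosen as in Section \ref{sec:statement}, with $\Delta$ free of primes greater than $w$, so that the following holds. If $(a,b)\in\mc A$ and $F(a,b)$ has no prime factor in $\mc P_w$, then $f(a/b)\in N_{K/\Q}(K^\times)$.
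\end{proposition}

\begin{proof}
For each place $p\leq\infty$, let $\mc N_p\subseteq\Q_p^\times$ be the group of norms from $(K\otimes\Q_p)^\times$. It contains the $n$th powers, so it is open. Hence $\Omega_p=\{t\in\Q_p:f(t)\in\mc N_p\}$ is open, and it is nonempty by local solubility.

Choose $I\subseteq\Omega_\infty$, noting that $F(t,1)\neq0$ on $\Omega_\infty$. By weak approximation in $\Q$, there is a fraction $a_0/b_0$ lying in $\Omega_p$ for all primes $p\leq w$. Let $\Delta$ be a sufficiently high power of $\prod_{p\leq w}p$. Then every $(a,b)\in\mc A$ has $f(a/b)\in\mc N_p$ for $p\leq w$ and for $p=\infty$.

Now let $p>w$. In an unramified extension of $\Q_p$ of degree $d$, every unit of $\Q_p$ is the norm of a unit, and the norms are the elements with valuation divisible by $d$. So if $p\notin\mc P$, then $\mc N_p=\Q_p^\times$. If $p\in\mc P$, then $p\nmid cF(a,b)$ by hypothesis, so
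\[
f(a/b)=c\,b^{-\deg f}\prod_{i=1}^k f_i(a,b)^{e_i}
\]
is a $p$-adic unit and lies in $\mc N_p$. Thus $f(a/b)$ is a local norm everywhere, and it is the norm of a local unit for almost all $p$. It is therefore the norm of an id\`ele, and the Hasse norm principle applies.
\end{proof}

\subsection{The Chebotarev density theorem}
Let $E/\Q$ be a finite Galois extension and let $\mc C\subseteq\Gal(E/\Q)$ be stable under conjugation. Chebotarev's theorem states that the number of unramified primes $p\leq x$ with Frobenius class in $\mc C$ is $(\#\mc C/[E:\Q]+o(1))x/\log x$.

\begin{lemma}\label{lem:dimension}
The set $\mc P$ satisfies \eqref{eq:density}, with $\kappa\leq(k+j+1)T(G)$.
\end{lemma}

\begin{proof}
The inertia degrees in $K$ of an unramified prime are the cycle lengths of its Frobenius elements in $G$. So $\mc P$ has density $T(G)$, and $\kappa_i=T(G)$ for each linear $f_i$, including $f_0$.

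Let $f_i$ be quadratic, with splitting field $L$. For all but finitely many $p$, we have $\nu_i(p)=2$ if $p$ splits in $L$, and $\nu_i(p)=0$ otherwise. Chebotarev's theorem for $E=\widehat KL$ gives \eqref{eq:density}, with $\kappa_i$ equal to twice the density of the primes of $\mc P$ which split in $L$. Thus $\kappa_i\leq2T(G)$. If $L\not\subseteq\widehat K$, then $\Gal(E/\Q)=G\times\Gal(L/\Q)$, and so $\kappa_i=T(G)$. The lemma follows on summing over $0\leq i\leq k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HP}}
Suppose that \eqref{eq:main} is everywhere locally soluble. By Lemma \ref{lem:dimension} we have $\kappa<1/2$, so we may fix $\sigma$ with $2\kappa<\sigma<1$. Take $w$ large enough for both Theorem \ref{thm:sieve} and Proposition \ref{prop:reduction}, and let $I,\Delta,a_0,b_0$ be given by the proposition. For large $N$, Theorem \ref{thm:sieve} provides $(a,b)\in\mc A$ such that $F(a,b)$ has no prime factor in $\mc P_w$. Then $f(a/b)$ is the norm of an element of $K^\times$, so \eqref{eq:main} has a rational solution with $t=a/b$. \qed

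\end{document}
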